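# Estimating Entropy in Constant Space with One Running Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Bhadane, Indyk and Sun proved that the entropy of a distribution on $k$ symbols can be estimated to $\pm\varepsilon$ from a stream of $O(k\log^2(1/\varepsilon)/\varepsilon^3)$ samples with 20 words of memory. We give a short elementary proof, which yields $O(k/\varepsilon^2)$ samples with the same 20 words.

The algorithm consists of two nested loops that add integers to a single sum. One inequality controls its bias, its variance and the number of samples it reads.

## 1 Introduction

**Entropy Estimation with Limited Memory.** The entropy of $p$ is the mean of $\log(1/p(X))$ for $X\sim p$. A small-space algorithm can therefore draw a symbol, estimate its probability from later samples, forget the symbol, and repeat. Plain averaging needs about $k\log^2k$ samples at constant accuracy. Most of the work in Acharya, Bhadane, Indyk and Sun [1] goes into removing the factor $\log^2k$. We show that it is enough to give the $t$th repetition a window of length proportional to $1/t^2$ and to reweight accordingly.

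### 1.1 Problem Formulation

Let $p$ be an unknown distribution on an alphabet $[k]$ of size $k$, and let $H(p)=-\sum_x p(x)\log p(x)$. Logarithms are natural unless a base is shown, and sums over $x$ run over the support of $p$. Throughout, $0<\varepsilon\le1$.

**Sample Complexity.** An estimator $\widehat H:[k]^n\to\mathbb R$ receives $n$ independent samples from $p$. It *estimates $H(p)$ to $\pm\varepsilon$* if $\Pr(|\widehat H-H(p)|>\varepsilon)<1/3$ for every $p$.

**Memory Model and Space Complexity.** The algorithm reads the $n$ samples once, updates a state after each, and reports a function of the final state. Its space is the size of that state, as in [3, 4]. Following [1], a *word* has $\log_2k+\log_2(1/\varepsilon)$ bits. Section 3.2 also accounts for scratch registers.

### 1.2 Prior Work

**Constant-Space Estimators.** The proof in [1] splits the possible values of $p(x)$ into $\log^*k$ intervals. It assigns symbols to intervals by a noisy test and estimates the mass and a conditional expectation for each interval. It then bounds the bias, the clipping error and the deviation.

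Aliakbarpour, McGregor, Nelson and Waingarten [2] improve the dependence on $\varepsilon$. They use negative binomial waiting times, a Taylor-polynomial bias correction, and a bucketing scheme that avoids clipping.

Lyu and Huang [3] recently determined the optimal trade-off between samples and space. At fixed small $\varepsilon$ and $O(1)$ words, the sample complexity is $\Theta(k/\log\log k)$. The simplest case of their upper bound (Theorem 3.1 with one hash table) already gives $O(k/\varepsilon^2)$ samples and $O(1)$ words. Even without its polynomial extrapolation step, that argument needs an unbiased distinct-elements sketch built from three-wise independent hashing, an allocation of blocks among dyadic scales, and a rounding analysis.

**Series Estimators.** The series for $H(p)$ in Lemma 2 appears in Zhang [5] and is also the starting point of [3]. The estimator closest to ours is due to Montgomery-Smith and Schürmann [6]. They observed that if $G$ samples pass before the first symbol repeats, then $\sum_{j\le G}1/j$ is unbiased for $H(p)$ and $G+1$ is unbiased for the support size.

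Evaluating the later terms of a series less often, with compensating weights, is the idea behind multilevel Monte Carlo [7] and randomized truncation [8, 9]. Vihola [10] studies deterministic schedules of the kind used here.

### 1.3 Our Results and Techniques

**Theorem 1.** *For every $k$ and every $0<\varepsilon\le1$, a deterministic algorithm estimates $H(p)$ to $\pm\varepsilon$ using at most $1156\,k/\varepsilon^2$ samples and 20 words of space.*

**Remark.** (1) This contains the main theorem of [1], since $k/\varepsilon^2=O(k\log^2(1/\varepsilon)/\varepsilon^3)$. As usual, $\log(1/\varepsilon)$ is read as a constant when $\varepsilon$ is near 1. (2) The rate $O(k/\varepsilon^2)$ is known from [3]. Our contribution is the proof, which uses only the inequalities of Jensen and Markov and no result from the papers above.

**Shrinking Windows.** We write $H(p)=\sum_jq_j/j$, where $q_j$ is the probability that a sampled symbol is absent from the next $j$ samples. The coefficient $1/j$ is then split into two equal factors. Out of $R$ iterations, only $w_j=\lfloor R/\sqrt j\rfloor$ may look $j$ samples ahead. Each of these adds the same number $w_j$ to the sum if it has seen no repeat by then. After division by $R^2$, the coefficient of $q_j$ is $w_j^2/R^2\approx1/j$.

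The principle of running many short experiments and few long ones comes from [1]. What we add is the even split. It makes the bias, the variance and the sample cost depend on the single quantity $\sum_jq_j/\sqrt j$. Since the $w_j$ are integers and vanish for $j>R^2$, neither rounding nor truncation of the series needs a separate argument.

**Outline.** Section 2 bounds this quantity. Section 3 gives the algorithm and proves Theorem 1.

## 2 A Building Block: Waiting for a Repeat

Draw $X\sim p$, and let $G$ count the subsequent samples that come strictly before the next occurrence of $X$. For $j\ge1$, let
$$q_j:=\Pr(G\ge j)=\sum_xp(x)(1-p(x))^j .$$
We will twice use the fact that, for every integer $m\ge0$,
$$\sum_{j=1}^m\frac1{\sqrt j}\le\int_0^m\frac{du}{\sqrt u}=2\sqrt m. \tag{1}$$

**Lemma 2.** *We have $\displaystyle\sum_{j\ge1}\frac{q_j}{j}=H(p)$ and $\displaystyle\sum_{j\ge1}\frac{q_j}{\sqrt j}\le2\sqrt k$.*

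*Proof.* For the identity, multiply $-\log p(x)=\sum_{j\ge1}(1-p(x))^j/j$ by $p(x)$ and sum over $x$.

For the inequality, summing geometric series gives $\mathbb E[G]=\sum_{j\ge1}q_j=\sum_x(1-p(x))\le k$. By (1) and Jensen's inequality,
$$\sum_{j\ge1}\frac{q_j}{\sqrt j}=\mathbb E\Bigg[\sum_{j=1}^G\frac1{\sqrt j}\Bigg]\le2\,\mathbb E\big[\sqrt G\big]\le2\sqrt k.\qquad\blacksquare$$

## 3 The Shrinking-Window Algorithm

### 3.1 Description of the Algorithm

Since $0\le H(p)\le\log k$, the constant output $\frac12\log k$ suffices when $\varepsilon\ge\frac12\log k$. We may therefore assume that $\varepsilon<\frac12\log k$. Set
$$R=\big\lceil32\sqrt k/\varepsilon^2\big\rceil,\qquad n=\big\lceil34R\sqrt k\,\big\rceil,\qquad w_j=\big\lfloor R/\sqrt j\big\rfloor .$$
Because $\sqrt k/\varepsilon^2\ge1$, these satisfy
$$R+1\le\frac{34\sqrt k}{\varepsilon^2},\qquad n+1\le34(R+1)\sqrt k\le\frac{34^2k}{\varepsilon^2}. \tag{2}$$

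**Algorithm 1.** Entropy estimation with shrinking windows

```
Input: a stream of n samples from p
1  S ← 0
2  for t = 1, …, R do
3      x ← the next sample
4      for j = 1, …, ⌊R²/t²⌋ do
5          read the next sample; if it equals x, leave the inner loop
6          S ← S + w_j
7  output S/R²
```

If the stream ends before the loops do, the output is the current value of $S/R^2$. Leftover samples are ignored.

### 3.2 Performance Guarantees

**Memory Requirements.** The state is the tuple $(x,t,j,S)$, where:

- $x\in[k]$;
- $t\in\{1,\dots,R+1\}$, with $t=R+1$ meaning that the loops have finished;
- $j\in\{0,\dots,n\}$, with $j=0$ meaning that the next sample starts an iteration;
- $S\in\{0,\dots,Rn\}$, since each sample adds at most $R$.

The assumption $\varepsilon<\frac12\log k$ gives $k\ge2$ and $k/\varepsilon>2k/\log k\ge2e>5$. By (2) and $34^6<8\cdot5^{12}$, the number of states is at most
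$$k(R+1)^2(n+1)^2\le\frac{34^6k^4}{\varepsilon^8}\le\frac{34^6}{16}\Big(\frac k\varepsilon\Big)^8\le\frac12\Big(\frac k\varepsilon\Big)^{20}.$$
So the state fits in 20 words.

**Sample Complexity.** We first analyze the algorithm on an infinite stream, where all $R$ iterations finish. Let $\bar H=S/R^2$ be its output there. Let $M_t$ be the number of times iteration $t$ executes line 6, and let $M=\sum_tM_t$. Then
$$S=\sum_{t=1}^RY_t,\qquad\text{where}\quad Y_t=\sum_{j=1}^{M_t}w_j .$$
Each iteration starts at a stopping time and reads fresh samples, so the $M_t$ are independent.

The probability $\Pr(M_t\ge j)$ equals $q_j$ if $j\le R^2/t^2$, and is zero otherwise. The condition $j\le R^2/t^2$ holds exactly for $t=1,\dots,w_j$. Hence $\sum_t\Pr(M_t\ge j)=w_jq_j$ for every $j\ge1$, which gives
$$\mathbb E[S]=\sum_{j\ge1}w_j^2q_j,\qquad\mathbb E[M]=\sum_{j\ge1}w_jq_j\le2R\sqrt k. \tag{3}$$
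The last step uses $w_j\le R/\sqrt j$ and Lemma 2.

**Lemma 3 (Bias Bound).** $\;0\le H(p)-\mathbb E[\bar H]\le4\sqrt k/R$.

*Proof.* For every $j\ge1$,
$$0\le\frac1j-\frac{w_j^2}{R^2}=\Big(\frac1{\sqrt j}-\frac{w_j}R\Big)\Big(\frac1{\sqrt j}+\frac{w_j}R\Big)\le\frac1R\cdot\frac2{\sqrt j}.$$
Multiply by $q_j$, sum over $j$, and apply Lemma 2 and (3). $\blacksquare$

**Lemma 4 (Variance Bound).** $\;\operatorname{Var}(\bar H)\le8\sqrt k/R$.

*Proof.* By (1), $0\le Y_t\le2R\sqrt{M_t}$. By independence and (3),
$$\operatorname{Var}(\bar H)\le\frac1{R^4}\sum_{t=1}^R\mathbb E[Y_t^2]\le\frac{4\,\mathbb E[M]}{R^2}\le\frac{8\sqrt k}R.\qquad\blacksquare$$

*Proof of Theorem 1.* Since $\sqrt k/R\le\varepsilon^2/32$, Lemmas 3 and 4 give
$$\mathbb E\big[(\bar H-H(p))^2\big]\le\frac{\varepsilon^4}{64}+\frac{\varepsilon^2}4\le\frac{17}{64}\,\varepsilon^2 .$$
Applying Markov's inequality to this bound and to (3),
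$$\Pr\big(|\bar H-H(p)|>\varepsilon\big)\le\frac{17}{64},\qquad\Pr\big(M>32R\sqrt k\big)\le\frac1{16}.$$

Iteration $t$ reads the symbol $x$, then $M_t$ other symbols, and at most one repeat of $x$. So when $M\le32R\sqrt k$, the whole run reads at most $M+2R\le n$ samples, and Algorithm 1 on the first $n$ samples outputs $\bar H$. Its error probability is therefore at most $17/64+1/16=21/64<1/3$.

By (2), $n\le1156\,k/\varepsilon^2$, and the space bound was shown above. $\blacksquare$

**Remark (Scratch Space).** All updates use exact integer arithmetic, since $w_j$ is the integer square root of $\lfloor R^2/j\rfloor$. One may also wish to charge for the incoming symbol, the numbers $R$ and $w_j$, a scratch register with values up to $R^2$, and a countdown from $n$. By (2), the total is then $8\log_2k+18\log_2(1/\varepsilon)+O(1)$ bits. This is still within 20 words once $k/\varepsilon$ exceeds an absolute constant. The register count in [1] makes the same assumption when it stores counters of size $Ck/\varepsilon$ in two words.

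## 4 Open Problems

Algorithm 1 uses a number of samples linear in $k$, whereas $O(k/\log\log k)$ samples suffice at fixed accuracy with a constant number of words [3].

- Is there a comparably short proof that $o(k)$ samples suffice in this setting?

## References

[1] J. Acharya, S. Bhadane, P. Indyk and Z. Sun. Estimating entropy of distributions in constant space. *NeurIPS*, 2019. arXiv:1911.07976.

[2] M. Aliakbarpour, A. McGregor, J. Nelson and E. Waingarten. Estimation of entropy in constant space with improved sample complexity. *NeurIPS*, 2022. arXiv:2205.09804.

[3] Z. Lyu and Z. Huang. Optimal sample complexity for streaming entropy estimation. arXiv:2612.32352, 2026.

[4] T. Berg, O. Ordentlich and O. Shayevitz. Memory complexity of estimating entropy and mutual information. *IEEE Transactions on Information Theory*, 71(5), 2025. arXiv:2406.06312.

[5] Z. Zhang. Entropy estimation in Turing's perspective. *Neural Computation*, 24(5), 2012.

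[6] S. Montgomery-Smith and T. Schürmann. Unbiased estimators for entropy and class number. arXiv:1410.5002, 2014.

[7] M. B. Giles. Multilevel Monte Carlo path simulation. *Operations Research*, 56(3), 2008.

[8] D. McLeish. A general method for debiasing a Monte Carlo estimator. *Monte Carlo Methods and Applications*, 17(4), 2011.

[9] C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Operations Research*, 63(5), 2015.

[10] M. Vihola. Unbiased estimators and multilevel Monte Carlo. *Operations Research*, 66(2), 2018. arXiv:1512.01022.
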